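\documentclass{article}

\newenvironment{proof}{\par\noindent{\bf Proof:}\ }{\hfill$\diamond$\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\cost}{\mathop{\rm cost}\nolimits}
\newcommand{\size}{\mathop{\rm size}\nolimits}
\newcommand{\credit}{\mathop{\rm credit}\nolimits}
\newcommand{\LL}{\mbox{\sc Landlord}}
\newcommand{\OPT}{\mbox{\sc Opt}}
\newcommand{\tab}{\hspace*{0.2in}}

\begin{document}

\title{\Large On-Line File Caching by Direct Accounting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  In file caching, files of differing sizes and retrieval costs are
  requested one at a time, and an algorithm must decide which of them to
  keep in a cache of capacity $k$. Young proved, using a potential function,
  that his algorithm \LL{} pays at most $k/(k-h+1)$ times the optimal cost
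  for capacity $h\le k$.

  We give a simpler proof of the full theorem. The credit that \LL{} grants
  is at most the optimal cost plus the rent paid by files in the optimal
  cache, and those files pay at most an $(h-1)/k$ share of the rent.
  The theorem follows from these two observations in one line.

  Young also proved that such a guarantee makes the cost negligible, or
  within a constant factor of optimal, at most cache sizes. We obtain this
  result, with the same constant, from one application of the pigeonhole
  principle.
\end{abstract}

\section{Background and Statement of Results}

An instance of {\em file caching} consists of a positive integer capacity
$k$ and a sequence $r$ of requests to files. Each file $f$ has a positive
integer $\size(f)$ and a non-negative $\cost(f)$. The cache starts empty,
and the sizes of the files in it may never sum to more than $k$. A request
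to an uncached file $g$ forces the algorithm to retrieve $g$ into the cache,
at a price of $\cost(g)$. Evictions are free.

Write $\cost(A,k,r)$ for the total paid by algorithm $A$ (in expectation,
if $A$ is randomized), and \OPT{} for an optimal off-line algorithm.
Call $A$ {\em $c(h,k)$-competitive} if
$\cost(A,k,r)\le c(h,k)\cost(\OPT,h,r)$
for all $h\le k$ and all sequences $r$ of files of size at most $h$.
No additive constant is allowed.

\paragraph{Uniform sizes.}
For paging, where costs are uniform as well, Sleator and Tarjan \cite{ST85}
showed that least-recently-used attains the ratio $k/(k-h+1)$ and that no
deterministic on-line algorithm does better. For arbitrary costs, Chrobak,
Karloff, Payne and Vishwanathan \cite{CKPV91} obtained the ratio $k$.
Young \cite{Young94} then obtained $k/(k-h+1)$ by a primal-dual analysis.

\paragraph{Arbitrary sizes and costs.}
Young \cite{Young02} solved the general case with the algorithm \LL{}
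(Figure~\ref{fig:ll}). His analysis introduces a potential function, a
weighted combination of two sums over the two caches, and tracks it through
six kinds of step.

Independently, Cao and Irani \cite{CI97} analyzed the version that restores
a file's credit in full at each request. Their proof is a charging argument
for the case $h=k$, and it loses an additive constant. It compares the
eviction costs of both algorithms with the final value of a running offset,
using the periods in which a file is cached on-line but not by \OPT.
Cohen and Kaplan \cite{CK02} analyzed a variant through linear programming.
Koufogiannakis and Young \cite{KY13} derived the ratio $k$ from a general
algorithm for covering problems.

\begin{figure}[t]
  \begin{center}
  \framebox{\parbox{0.95\textwidth}{
    \vspace{1ex}
    \underline{Algorithm \LL}
    \vspace{1ex}

    Each file $f$ has a balance $\credit[f]$, which is $0$ while $f$ is uncached.

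    To serve a request for $g$:
    \vspace{0.5ex}

    1. {\bf if} $g$ is uncached {\bf then}

    2. \tab {\bf while} $g$ does not fit:

    3. \tab\tab {\em Rent.} Take $\Delta\cdot\size(f)$ from the credit of every cached $f$,

    \hphantom{3.} \tab\tab\tab with $\Delta$ as large as possible subject to no credit going negative.

    4. \tab\tab Choose some files that have no credit left, and evict them.

    5. \tab {\em Grant.} Retrieve $g$, and raise $\credit[g]$ from $0$ to $\cost(g)$.

    6. {\bf else} {\em Grant.} Raise $\credit[g]$ by any amount, possibly $0$,

    \hphantom{6.} \tab\tab that leaves it at most $\cost(g)$.
    \vspace{1ex}
  }}
  \end{center}
  \caption{Young's algorithm \cite{Young02}, with its credit transactions
    labeled. The choices in lines 4 and 6 are arbitrary, provided that the
    loop terminates.}
  \label{fig:ll}
\end{figure}

\paragraph{This paper: the ratio of \LL.}
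Section~\ref{sec:ll} gives a new proof of the main theorem of \cite{Young02}.

\newcommand{\compthm}{
\begin{theorem}[Young]
  However its choices are made, \LL{} is a $\frac{k}{k-h+1}$-competitive
  file caching algorithm.
\end{theorem}}
\compthm

The idea is to bound the total credit granted in terms of {\em itself}.
We keep the accounts over the periods in which \OPT{} {\em does} hold a file.
Each such period is paid for by one retrieval, and all credit is granted
within these periods. As a result the proof needs no potential function,
dual solution or running offset. It does not distinguish hits from misses,
and it needs no correction for the files still cached at the end.

Several ingredients are borrowed. Letting \OPT{} move first and comparing
the sizes of the two caches are as in \cite{Young02}, and the count $k-h+1$
goes back to \cite{ST85}. Charging file by file over periods of time is as
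in \cite{CI97}. Bounding a quantity by the optimum plus a fraction of itself
is a standard device, familiar from smoothness arguments \cite{Rough15}.

\paragraph{This paper: loose competitiveness.}
The second result of \cite{Young02} concerns the following notion.

\begin{definition}[Young]
  Given an algorithm $A$, a sequence $r$, and numbers $c$ and $\epsilon$,
  call a capacity $k$ {\em bad} if
  \[
    \cost(A,k,r) > c\cdot\cost(\OPT,k,r)
    \quad\mbox{and}\quad
    \cost(A,k,r) > \epsilon S,
  \]
  where $S$ is the sum of the costs of all requests in $r$, counted with
  repetition.\footnote{A capacity too small for some requested file admits
  no solution at all, and is not counted as bad.}
  Say that $A$ is {\em $(\epsilon,\delta)$-loosely $c$-competitive} if, for
  every $r$ and every positive integer $n$, at most $\delta n$ of the
  capacities $1,\ldots,n$ are bad.
\end{definition}

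\newcommand{\loosethm}{
\begin{theorem}[Young]
  Let $0<\epsilon,\delta\le 1$. A ratio of $\frac{k}{k-h+1}$ implies
  $(\epsilon,\delta)$-loose $c$-competitiveness with
  $c=(e/\delta)\ln(e/\epsilon)$.
\end{theorem}}
\loosethm

In particular this holds for \LL. There is a companion result for the
ratios attained by randomized algorithms.

\newcommand{\randthm}{
\begin{theorem}[Young]
  Let $0<\epsilon,\delta\le 1$ and $\beta\ge0$. A ratio of
  $\alpha+\beta\ln\frac{k}{k-h+1}$ implies $(\epsilon,\delta)$-loose
  $c$-competitiveness with
  $c=e\alpha+e\beta\ln[(1/\delta)\ln(e/\epsilon)]$.
\end{theorem}}
\randthm

Young's proof refines his earlier one for paging \cite{Young94}; see also
the textbook treatment in \cite{Rough20}. It extracts a well-spaced
subsequence of the bad capacities and shows inductively that the cost decays
geometrically along it. It then tunes the spacing, and treats small $n$
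separately. Section~\ref{sec:loose} keeps his idea of comparing two bad
capacities, but makes only one comparison, between a pair supplied by the
pigeonhole principle.

\section{Analysis of \LL.}
\label{sec:ll}

\setcounter{theorem}{0}
\compthm

\begin{proof}
  Run \LL{} with capacity $k$ alongside \OPT{} with capacity $h$, letting
  \OPT{} serve each request first. Thus \OPT{} holds the requested file
  whenever \LL{} acts. Let $G$ be the total credit granted (lines 5 and 6),
  let $R$ be the total rent (line 3), and let $R^*$ be the part of the rent
  paid by files that \OPT{} holds at the time of payment.

  A credit starts at $0$, changes only through grants and rent, and stays
  between $0$ and the cost of its file. In particular $R\le G$.
  We make two observations.
  \begin{itemize}
  \item[(a)] $G-R^*\le\cost(\OPT,h,r)$.

    Consider one stay of a file $f$ in the cache of \OPT, from its retrieval
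    to its eviction or the end of the sequence. The grants to $f$ during the
    stay, minus the rent it pays during the stay, equal the net change in
    $\credit[f]$. This is at most $\cost(f)$, which is what \OPT{} paid for
    the stay. Now sum over all stays. Every grant is counted, because grants
    go only to the requested file.

  \item[(b)] $R^*\le\frac{h-1}{k}\,R$.

    When rent is collected to make room for $g$, the files in the cache of
    \LL{} together with $g$ have total size at least $k+1$. Those that
    \OPT{} holds, $g$ among them, have total size at most $h$. So files that
    \OPT{} does not hold occupy at least $k-h+1$ of the at most $k$ units of
    space paying rent. Every unit pays the same amount, so at most an
    $(h-1)/k$ share of the collection goes into $R^*$.
  \end{itemize}
  Together these give $G\le\cost(\OPT,h,r)+\frac{h-1}{k}\,G$, that is,
  $G\le\frac{k}{k-h+1}\cost(\OPT,h,r)$. And \LL{} pays at most $G$, since
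  each retrieval comes with a grant equal to its cost.
\end{proof}

This accounting also explains the potential function in \cite{Young02}.
One of its sums is the slack in $R\le G$, and the other is the slack in~(a)
from stays still in progress. Their weights $h-1$ and $k$, which must be
chosen in advance there, are the numerator and denominator of the share
in~(b).

\section{Upper Bounds on Loose Competitiveness.}
\label{sec:loose}

Both remaining theorems are instances of one lemma.

\begin{lemma}
  \label{lem:loose}
  Let $A$ be $\varphi\big(\frac{k}{k-h+1}\big)$-competitive, with $\varphi$
  non-decreasing. Let $0<\epsilon,\delta\le1$ and $L=\ln(e/\epsilon)$.
  Then $A$ is $(\epsilon,\delta)$-loosely $c$-competitive with
  $c=e\,\varphi(L/\delta)$.
\end{lemma}

\begin{proof}
  Fix $r$ and $n$, and abbreviate $\cost(A,k,r)$ to $A(k)$ and
  $\cost(\OPT,k,r)$ to $\OPT(k)$. Suppose that more than $\delta n$ of the
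  capacities $1,\ldots,n$ are bad. At worst $A$ pays for every request, so
  each bad $k$ has $\epsilon S<A(k)\le S$. Hence
  $\lfloor\ln(S/A(k))\rfloor$ takes at most $1+\ln(1/\epsilon)=L$ values on
  the bad capacities, and more than $\delta n/L$ of them share one value.

  Let $h$ be the smallest of these and $k$ the largest (possibly $h=k$).
  Then $A(h)\le e\,A(k)$ and $k-h+1>\delta n/L\ge\delta k/L$. Therefore
  \[
    A(h)\;\le\; e\,A(k)
    \;\le\; e\,\varphi\Big(\frac{k}{k-h+1}\Big)\,\OPT(h)
    \;\le\; c\cdot\OPT(h),
  \]
  which contradicts the badness of $h$.
\end{proof}

\loosethm
\begin{proof}
  Apply Lemma~\ref{lem:loose} with $\varphi(x)=x$.
\end{proof}

\randthm
\begin{proof}
  Apply Lemma~\ref{lem:loose} with $\varphi(x)=\alpha+\beta\ln x$.
\end{proof}

\section{Further Directions}

File sizes enter Section~\ref{sec:ll} only through observation~(b).
Suppose that the capacity constraint or the rule for dividing rent is
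changed, with grants as before and credits still non-negative. If the files
held by \OPT{} pay at most a share $\rho<1$ of the rent, the same proof gives
the ratio $1/(1-\rho)$. It would be interesting to see which other caching
models admit a small $\rho$.

Young \cite{Young02} also showed that Theorem~2 is tight up to a constant
factor for flush-when-full, a lower bound that we have not revisited, and he
asked whether least-recently-used does better. Lemma~\ref{lem:loose} uses
only the competitive ratio, which the two algorithms share, so separating
them requires a different argument.

\end{document}
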